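\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\dd}{\,\mathrm{d}}
\title{\textbf{\Large Global Existence and Sharp Blow-Up Criteria for a Reflected Moving Boundary Problem Driven by Space-Time White Noise}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hambly and Kalsi solved a system of two reflected SPDEs with a common moving boundary up to a blow-up time, and ruled out blow-up when the speed of the boundary is bounded. We show that on finite intervals no growth condition on the speed is needed. The solution is global even for a superlinear drift of Osgood type and a volatility of the critical order $u^{3/2}$. On semi-infinite intervals we prove existence and uniqueness for Lipschitz volatilities without spatial decay. We also show that $(\log x)^{-1/2}$ is the exact rate of decay needed to remain in the original weighted supremum spaces. Finally, we give a sharp integral test for global existence on semi-infinite intervals. Under the original hypotheses, blow-up is impossible in the unweighted space and can occur for every non-zero exponential weight.
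\end{abstract}

\section{Introduction}

Consider two non-negative profiles lying on either side of an interface $p(t)$, which they push. They might describe competing species, or the buy and sell orders in a market. Hambly and Kalsi \cite{HK} modelled this by a pair of reflected SPDEs. If $v^i(t,x)$ is the height of profile $i$ at distance $x$ from the interface, their system is
\begin{equation}\label{system}
\begin{split}
\frac{\partial v^i}{\partial t}&=\Delta v^i+(-1)^ip'(t)\frac{\partial v^i}{\partial x}+f_i(x,v^i)+\sigma_i(x,v^i)\dot W^i+\eta^i,\qquad i=1,2,\\
p'(t)&=h(v^1(t,\cdot),v^2(t,\cdot)).
\end{split}
\end{equation}
The domain $D$ is $[0,1]$ or $[0,\infty)$, with Dirichlet conditions. The $\dot W^i$ are space-time white noises, and the reflection measures $\eta^i$ keep the profiles non-negative. For Lipschitz $h$ the transport term is quadratic in the solution. We ask when it can cause blow-up, and how much decay of $\sigma_i$ is needed when $D$ is unbounded.

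\subsection{Reflection, Moving Boundaries and Blow-Up in the Literature}

The reflected stochastic heat equation on $[0,1]$ goes back to \cite{NP}. For multiplicative noise, existence is due to \cite{DP} and uniqueness to \cite{XZ}. The whole line is treated in \cite{Ot}, with uniqueness for constant volatility.

Theorems 3.9 and 4.3 of \cite{HK} give a unique maximal solution of \eqref{system} when $f_i$, $\sigma_i$ and $h$ are Lipschitz. Propositions 3.13 and 4.9 there show that it is global if $h$ is bounded. On the half-line the state space is $\Cs_r$, with norm $\sup_xe^{-rx}|v(x)|$, and the Lipschitz and growth constants of $\sigma_i$ must decay like $e^{-\delta x}$. This framework is used in later work on large deviations \cite{WZ} and on scaling limits \cite{FL}. Stefan conditions, in which $p'$ depends on derivatives at the interface, are studied in \cite{HK2}. In a related Stefan-type model with coloured noise, the boundary interaction is known to be able to cause explosion \cite{Mul}.

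Without reflection or a moving boundary, Mueller \cite{M91,M00} identified $u^{3/2}$ as the critical growth of $\sigma$, and Salins \cite{S1} proved non-explosion at this growth. Drifts of order $u\log u$ were treated in \cite{DKZ}. On the circle, Salins \cite{S2} combined an Osgood drift with critical noise, assuming also a lower bound $|\sigma(u)|\geq c|u|^\gamma$ with $\gamma>1/2$.

\subsection{Main Results and Contributions}

Throughout, $h$ need only be Lipschitz on bounded sets.

On $[0,1]$, Theorem \ref{finite} shows that the solution is global for every such $h$, however fast it grows. The drift may grow at an Osgood rate, for instance $u\log u\log\log u$, and the volatility may grow like $u^{3/2}$. Neither the Osgood condition nor the exponent $3/2$ can be relaxed, and no lower bound on $\sigma_i$ is required. For coefficients of linear growth we obtain moment bounds that do not depend on $h$.

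On $[0,\infty)$, Theorem \ref{local} removes the decay assumption on $\sigma_i$, using an $\ell^q$ version of $\Cs_r$. This appears to be new even for a static boundary. In $\Cs_r$ itself, the theorem replaces $e^{-\delta x}$ by $(\log x)^{-1/2}$, and Proposition \ref{nosolution} shows that no slower monotone rate will do.

Theorem \ref{test} gives the test for global existence on $[0,\infty)$. Suppose that $|h|\leq H(\|v^1\|+\|v^2\|)$, and let $\Gamma(a)$ bound the norms of the translates of the data by at most $a$. Then the solution is global provided that
\[
\int_0^\infty\frac{\mathrm{d}a}{H(c\,\Gamma(a))}=\infty\qquad\text{for every }c>0.
\]
Proposition \ref{blowup} is a converse. In one case, that of $\Cs_r$ with decay exactly $(\log x)^{-1/2}$, our proof needs an extra factor $(1+a)^\epsilon$ in $\Gamma$. We do not know whether this factor can be removed.

The common idea is to estimate the profiles in the fixed frame. There the transport term disappears, and a maximum principle compares each profile with a stochastic convolution on the whole line. On $[0,1]$ we then follow the strategy of Mueller and Salins, in which the mass and its quadratic variation control the supremum. Two further ingredients are needed: a mass inequality that is unaffected by reflection and transport, and a bound on the time spent at high levels.

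Section 2 contains the maximum principle. Sections 3 and 4 treat finite and semi-infinite intervals respectively. The convolution estimates are proved in the appendix.

\subsection{An Application: Limit Order Books}

In the order book interpretation, $p$ is the price and the $v^i$ are densities of orders. The simulations in \cite{HK} use the imbalance functional
\[
h(v^1,v^2)=\alpha\int_D\lambda^2e^{-\lambda x}\big(v^1(x)-v^2(x)\big)\dd x .
\]
It is unbounded, so the global results of \cite{HK} do not apply to it. By Theorem \ref{finite}, this model on $[0,1]$ exists for all time. By Corollary \ref{cases}(c), with $0<r<\lambda$ and $q=16$, so does the model on the half-line, whenever $f_i$ and $\sigma_i$ are uniformly Lipschitz in $u$ and $v_0^i$, $f_i(\cdot,0)$, $\sigma_i(\cdot,0)$ grow at most linearly.

\section{The Deterministic Obstacle Problem in Weighted Spaces}

We write $K_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and $P_t\phi=K_t*\phi$. Functions on $D$ are extended to $\R$ by zero.

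\begin{defn}
An $R$-weight is a positive sequence $(\omega_n)_{n\in\mathbb Z}$ with $\omega_{n'}\leq e^{R|n-n'|}\omega_n$ for all $n,n'$. Let $[\phi]_n$ be the essential supremum of $|\phi|$ on $[n,n+1]$. For $1\leq q\leq\infty$, set
\[
\|\phi\|_{\omega,q}=\big\|([\phi]_n/\omega_n)_n\big\|_{\ell^q},\qquad
\|\psi\|_{\omega,q,t}=\Big\|\sup_{s\leq t}|\psi(s,\cdot)|\Big\|_{\omega,q}.
\]
\end{defn}

\begin{lem}\label{maxp}
Let $u\geq0$ and $w$ be continuous on $[0,T]\times\R$, with at most exponential growth and $u(0,\cdot)\leq w(0,\cdot)$. Suppose that $(\partial_t-\Delta)(u-w)\leq0$ in distributions on the open set $O=\{0<t<T,\ u>0\}$. Then $u\leq w+\sup w^-$. Moreover, for every $R$-weight and $t\leq T$,
\[
\|u\|_{\omega,q,t}\leq C_{R,T}\|w\|_{\omega,q,t}.
\]
\end{lem}

\begin{proof}
Let $\beta\geq w^-$ be smooth with $(\partial_t-\Delta)\beta\geq0$. We claim that $u\leq w+\beta$. If not, then for $c$ large and $\epsilon>0$ small the function
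\[
\Psi=u-w-\beta-\epsilon e^{(c^2+1)t}\cosh(cx)
\]
is positive at some $(t_0,x_0)$ with $t_0<T$, and $\mathcal K=\{\Psi\geq0,\ t\leq t_0\}$ is compact. Since $w+\beta\geq0$ and $\Psi(0,\cdot)<0$, we have $\mathcal K\subset O$. A fine mollification $\Psi^\delta$ therefore satisfies $(\partial_t-\Delta)\Psi^\delta\leq-\epsilon$ near $\mathcal K$. By uniform convergence, it attains its maximum over $\mathcal K$ at a point where $\Psi>0$. This point is a local maximum relative to $\{t\leq t_0\}$, so $(\partial_t-\Delta)\Psi^\delta\geq0$ there. This is a contradiction.

A constant $\beta$ gives the first assertion. For the second, we may take $t=T$ and assume that the right side is finite. Put $\lambda=R+1$, $a_n=\sup_{[0,T]\times[n,n+1]}|w|$ and
\[
\beta(t,x)=\cosh(\lambda)\,e^{\lambda^2t}\sum_na_n\operatorname{sech}(\lambda(x-n)).
\]
Then $\beta\geq|w|$, and $\beta$ is a supersolution because $\operatorname{sech}''\leq\operatorname{sech}$. On $[0,T]\times[n,n+1]$ we obtain $u/\omega_n\leq C\sum_{n'}e^{-|n-n'|}a_{n'}/\omega_{n'}$. Young's inequality completes the proof.
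\end{proof}

We use the following existence result, which is \cite[Theorem 1.4]{NP} for $[0,1]$ and \cite[Theorem 2.6]{HK} for $[0,\infty)$.

\begin{thm}\label{obstacle}
Let $w$ be continuous on $[0,T]\times D$, of at most exponential growth and zero on $\partial D$, with $w(0,\cdot)\geq0$. There is a unique pair $(z,\eta)$ with the following properties. The function $z$ is continuous, has at most exponential growth, and has zero initial and boundary values. The measure $\eta$ is non-negative, and
\[
\partial_tz=\Delta z+\eta\ \text{ weakly},\qquad w+z\geq0,\qquad\int(w+z)\dd\eta=0.
\]
\end{thm}

Write $\mathcal R(w)=w+z$.

\begin{cor}\label{lipschitz}
If $w,\tilde w$ are as above and $w(0,\cdot)=\tilde w(0,\cdot)$, then for $t\leq T$
\[
\|\mathcal R(w)\|_{\omega,q,t}\leq C_{R,T}\|w\|_{\omega,q,t},\qquad
\|\mathcal R(w)-\mathcal R(\tilde w)\|_{\omega,q,t}\leq C_{R,T}\|w-\tilde w\|_{\omega,q,t}.
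\]
\end{cor}

\begin{proof}
The measure $\eta$ vanishes where $\mathcal R(w)>0$. Hence Lemma \ref{maxp} applies to the pairs $(\mathcal R(w),w)$ and $((\mathcal R(w)-\mathcal R(\tilde w))^+,w-\tilde w)$. Now exchange $w$ and $\tilde w$.
\end{proof}

\section{The Moving Boundary Problem on Finite Intervals}

\subsection{Formulation of the Problem}

This subsection and the next apply to both domains. On $[0,1]$, $\|\cdot\|$ is the supremum norm. The norm on the half-line is specified in Section 4. For $\bv=(v^1,v^2)$ we put $\|\bv\|=\|v^1\|+\|v^2\|$.

We fix a filtration satisfying the usual conditions, and a white noise $W^1$ on $[0,\infty)\times\R$ with respect to it. Let $W^2$ be its image under $x\mapsto-x$. As in \cite{HK}, the noise is thus prescribed in the relative frame. The initial data are deterministic, continuous, non-negative and zero on $\partial D$. We take $p(0)=0$.

\begin{defn}
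A local solution with lifetime $\tau$ consists of adapted continuous fields $v^i\geq0$ on $[0,\tau)\times D$, vanishing on $\partial D$, and adapted locally finite measures $\eta^i\geq0$ on $[0,\tau)\times D^\circ$, such that the following hold.
\begin{enumerate}[(i)]
\item There are stopping times $\tau_n\uparrow\tau$ with $\tau_n<\tau$ and $\sup_{t\leq\tau_n}\|\bv(t)\|<\infty$.
\item $\int v^i\dd\eta^i=0$.
\item With $p(t)=\int_0^th(\bv(s))\dd s$, for $t<\tau$ and $\phi\in C_c^\infty(D)$ vanishing on $\partial D$,
\begin{equation}\label{weak}
\begin{split}
\langle v^i(t),\phi\rangle={}&\langle v_0^i,\phi\rangle+\int_0^t\Big(\langle v^i,\phi''-(-1)^ip'\phi'\rangle+\langle f_i(\cdot,v^i),\phi\rangle\Big)\dd s\\
&+\int_0^t\!\int_D\sigma_i(x,v^i)\phi\dd W^i+\int_0^t\!\int_D\phi\dd\eta^i.
\end{split}
\end{equation}
\end{enumerate}
It is maximal if $\sup_{t<\tau}\|\bv(t)\|=\infty$ almost surely on $\{\tau<\infty\}$, and global if $\tau=\infty$ almost surely. It is unique if every local solution is a restriction of it.
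\end{defn}

For all our norms, $t\mapsto\|\bv(t)\|$ is lower semicontinuous. By stopping earlier we may therefore assume that $\tau_n$ and $\sup_{t\leq\tau_n}\|\bv(t)\|$ are bounded by constants.

\subsection{The Equation in the Fixed Frame}

Fix a local solution and an index $i$. We drop the index from $v^i,f_i,\sigma_i,\eta^i$, and replace $p$ by $-p$ if $i=1$. For $t<\tau$ and $x\in p(t)+D$, set
\[
u(t,x)=v(t,x-p(t)),\quad F(t,x)=f(x-p(t),u(t,x)),\quad\Sigma(t,x)=\sigma(x-p(t),u(t,x)).
\]
These functions are zero for all other $(t,x)$, and $p=0$ on $[\tau,\infty)$. Since $p$ is predictable, L\'evy's theorem shows that $\iint\varphi(s,y)\dd\widetilde W=\iint\varphi(s,y+p(s))\dd W^i$ defines a white noise $\widetilde W$. For $\lambda\geq0$, let
\begin{equation}\label{conv}
Z_\lambda[\varphi](t,x)=\int_0^t\!\int_\R e^{-\lambda(t-s)}K_{t-s}(x-y)\varphi(s,y)\,\widetilde W(\mathrm{d}s,\mathrm{d}y),\qquad Z=Z_0.
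\end{equation}
For the integrands used below, the appendix shows that this field is continuous and grows at most exponentially, locally in time on $[0,\tau)$.

Apply the It\^o--Wentzell formula to $\langle Z_\lambda[\varphi](t),\phi(\cdot-p(t))\rangle$. There is no correction term, as $p$ is locally Lipschitz. It follows that $\bar Z(t,x)=Z_\lambda[\varphi](t,x+p(t))$ weakly solves
\begin{equation}\label{shifted}
\partial_t\bar Z=\Delta\bar Z+p'\partial_x\bar Z-\lambda\bar Z+\varphi(t,x+p(t))\dot W^i,\qquad t<\tau.
\end{equation}

\begin{lem}\label{frame}
Fix $s\geq0$. Put $Z^s=Z[\Sigma\one_{(s,\infty)}]$ and
\[
w_s(t)=P_{t-s}u(s)+\int_s^tP_{t-s'}F^+(s')\dd s'+Z^s(t).
\]
Almost surely, $(u,w_s)$ satisfies the hypotheses of Lemma \ref{maxp} on every $[s,t]\subset[0,\tau)$. In particular,
\begin{equation}\label{supbound}
\|u(t)\|_\infty\leq\|P_{t-s}u(s)\|_\infty+\int_s^t\|F^+(s')\|_\infty\dd s'+2\sup_{[s,t]\times\R}|Z^s|.
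\end{equation}
\end{lem}

\begin{proof}
Subtract \eqref{shifted} from \eqref{weak}. The stochastic integrals cancel after time $s$, leaving the pathwise identity
\[
(\partial_t-\Delta-p'\partial_x)(v-\bar Z^s)=f(\cdot,v)+\eta\qquad\text{on }(s,\tau)\times D^\circ.
\]
Changing variables gives $(\partial_t-\Delta)(u-Z^s)=F$ on $\{u>0\}$. Hence $(\partial_t-\Delta)(u-w_s)\leq0$ there. Finally, $w_s^-\leq|Z^s|$.
\end{proof}

\subsection{Global Existence and Uniqueness}

Let $D=[0,1]$. We impose the following conditions, with a constant $L\geq1$.
\begin{enumerate}[({A}1)]
\item $f_i,\sigma_i:[0,1]\times[0,\infty)\to\R$ are measurable, bounded at $u=0$, and locally Lipschitz in $u$ uniformly in $x$.
\item $h:C_0((0,1))^2\to\R$ is Lipschitz on bounded sets.
\item $|\sigma_i(x,u)|\leq L(1+u)^{3/2}$ and $f_i(x,u)\leq(1+u)\ell(u)$, where $\ell$ is non-decreasing, $1\leq\ell(u)\leq L(1+u)$, and
\begin{equation}\label{osgood}
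\int_1^\infty\frac{\mathrm{d}u}{u\,\ell(u)}=\infty.
\end{equation}
\end{enumerate}

\begin{thm}\label{finite}
Under (A1)--(A3), the moving boundary problem has a unique global solution. If in addition $f_i^++|\sigma_i|\leq L(1+u)$, then for all $m\geq1$ and $T>0$
\begin{equation}\label{moments}
\E\sup_{t\leq T}\|\bv(t)\|^m\leq C_{L,m,T}(1+\|\bv_0\|^m),
\end{equation}
with a constant independent of $h$.
\end{thm}

A unique maximal solution exists by localisation. Indeed, truncating the profiles to $[0,M]$ inside $f_i$, $\sigma_i$ and $h$ makes these coefficients bounded and Lipschitz. For such coefficients there is a unique global solution \cite[Theorem 3.9 and Proposition 3.13]{HK}. These solutions agree with each other, and with any local solution, until the norm reaches the truncation level.

To rule out blow-up we need two propositions. Fix $i$ and $T$, and for $t<\tau$ write
\[
U(t)=\|v(t)\|,\qquad\mu(t)=1+\int_0^1v(t,x)\dd x,\qquad Q(t)=\int_0^t\!\int_\R\Sigma^2\dd x\dd s.
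\]
For $M\geq1+\|v_0\|$, let $\theta_M=T\wedge\tau\wedge\inf\{t:\mu(t)\geq M\text{ or }Q(t)\geq M^2\}$. The first proposition is a quantitative form of the counting argument of \cite{S1}.

\begin{prop}\label{peaks}
Almost surely, $U$ is bounded on $[0,\theta_M)$. There is a random variable $B_M$ with $\E B_M\leq C_LM^7$ such that, for every power of two $a\geq54LM^2$,
\[
\int_0^{\theta_M}U(t)\one_{\{U(t)>a\}}\dd t\leq\frac{12M^2B_M}{a}.
\]
\end{prop}

\begin{proof}
Let $a$ range over these powers of two. Put $d_a=M^2/a^2$, and for integers $j\geq0$ let $I_{a,j}=[jd_a,(j+2)d_a]$. Define
\[
\varphi_{a,j}=\Sigma\,\one_{\{u\leq2a\}}\one_{I_{a,j}\cap[0,\theta_M]}.
\]
Call $(a,j)$ \emph{bad} if $\sup_{I_{a,j}\times\R}|Z[\varphi_{a,j}]|>a/6$, and let $B_M$ be the number of bad pairs. By \eqref{short} and (A3),
\[
\PP((a,j)\text{ is bad})\leq Ca^{-16}d_a^{5/2}\,\E\iint|\varphi_{a,j}|^{16}
\leq CM^5\,\E\int_{I_{a,j}\cap[0,\theta_M]}\int_\R\Sigma^2\,\frac{(1+u)^{21}}{a^{21}}\one_{\{u\leq2a\}}.
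\]
For each $a$, almost every time lies in at most two of the intervals. The geometric series $\sum_a(1+u)^{21}a^{-21}\one_{\{u\leq2a\}}$ is bounded uniformly in $u$. Hence $\E B_M\leq CM^5\cdot M^2$.

Suppose that $t<\theta_M$ and $U(t)\in(a,2a]$. Choose $j$ such that $t\in I_{a,j}$ and either $j=0$ or $t-jd_a\geq d_a$. Put $s=jd_a$. Then $\|P_{t-s}u(s)\|_\infty\leq a/3$. For $j=0$ this follows from $\|v_0\|\leq M$, and otherwise from the bound $M(4\pi d_a)^{-1/2}$.

If $U\leq2a$ on $[s,t]$, the drift term in \eqref{supbound} is at most $2d_aL(1+2a)^2\leq18LM^2\leq a/3$. Also $Z^s=Z[\varphi_{a,j}]$ on $[s,t]$, by locality of the stochastic integral. So \eqref{supbound} forces $(a,j)$ to be bad.

Otherwise there is $t'\in[t-2d_a,t]$ with $U(t')\in(a',2a']$ for some $a'\geq2a$, and we repeat the argument at $t'$. This process stops, because $U$ is bounded on $[0,t]$. Since $2\sum_{a'\geq a}d_{a'}\leq3d_a$, we find a bad pair $(a^*,j^*)$ with
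\[
a^*\geq a,\qquad 0\leq t-j^*d_{a^*}\leq3d_a.
\]
There are finitely many bad pairs, so $U$ is bounded on $[0,\theta_M)$. Furthermore, the set $\{t<\theta_M:a<U(t)\leq2a\}$ has measure at most $3d_aB_M$. Multiplying by $2a$ and summing over the levels gives the result.
\end{proof}

The mass cannot be estimated by testing with a constant, since this produces the total mass of $\eta$. We first subtract the noise acting at low heights. For $\lambda\geq1$, let
\[
Y=Z_\lambda[\Sigma\one_{\{u\leq5\}}],\qquad\varsigma=T\wedge\inf\{t:\|Y(t)\|_\infty>1\},\qquad A(t)=\int_0^t\big(\lambda+\ell(U(s))\big)\dd s.
\]
The integrand of $Y$ is bounded, and at each time it is supported in an interval of length one. By \eqref{short},
\begin{equation}\label{damp}
\PP(\varsigma<T)\leq C_{L,T}\lambda^{-5/2}.
\end{equation}

\begin{prop}\label{mass}
There is an almost surely finite random variable $\xi$ such that $\mu(t)+Q(t)^{1/2}\leq\xi e^{A(t)}$ for all $t<\tau\wedge\varsigma$.
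\end{prop}

\begin{proof}
Let $\mathcal M(t)=\int_0^t\int_0^1\sigma(x,v)\one_{\{v>5\}}\dd W^i$. We first show that, for $t<\tau\wedge\varsigma$,
\begin{equation}\label{massineq}
\mu(t)\leq\Lambda(t):=\mu(0)+5+\lambda t+\int_0^t\ell(U(s))\mu(s)\dd s+\mathcal M(t).
\end{equation}
Take a smooth convex $\Phi$ with $\Phi=0$ on $(-\infty,2]$ and $\Phi'=1$ on $[3,\infty)$. Let $\chi\geq0$ be a mollifier supported in $[-\epsilon,\epsilon]$. For $x\in J=[2\epsilon,1-2\epsilon]$, put $y=\chi*(v-\bar Y)$, where $\bar Y(t,x)=Y(t,x+p(t))$. By \eqref{weak} and \eqref{shifted}, $y(\cdot,x)$ is a continuous semimartingale, with
\[
\mathrm{d}y=\big(\partial_x^2y+p'\partial_xy+\chi*(f+\lambda\bar Y)\big)\dd t+\chi*\eta(\mathrm{d}t)+\chi*\big(\sigma\one_{\{v>5\}}W^i(\mathrm{d}t)\big).
\]
We stop at $\tau_n\wedge\varsigma$, or earlier if $|v(t,x)-v(t,z)|$ reaches $1$ for some $|x-z|\leq3\epsilon$. Until then,
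\begin{equation}\label{close}
|y(t,x)-v(t,z)|\leq2\qquad\text{for }x\in J,\ |x-z|\leq2\epsilon.
\end{equation}
Apply It\^o's formula to $\Phi(y(t,x))$ and integrate over $J$. We use \eqref{close} three times.
\begin{enumerate}[(a)]
\item At the endpoints of $J$ we have $y\leq2$, by the Dirichlet condition. So the transport term contributes $p'\int_J\partial_x\Phi(y)=0$, and the Laplacian contributes $-\int_J\Phi''(y)(\partial_xy)^2\leq0$.
\item If $v(t,z)=0$ and $|x-z|\leq\epsilon$, then $\Phi'(y(t,x))=0$. So the reflection term vanishes.
\item If $v(t,z)>5$, then $[z-\epsilon,z+\epsilon]\subset J$, and $\Phi'(y)=1$ and $\Phi''(y)=0$ on this interval. So the It\^o correction vanishes, and by stochastic Fubini the martingale term is exactly $\mathcal M$.
\end{enumerate}
The remaining drift is at most $\int_0^1f^+\dd x+\lambda\leq\ell(U)\mu+\lambda$. Also $v-5\leq\Phi(y)\leq v$ on $J$. This gives \eqref{massineq} with $1+\int_Jv$ on the left. Now let $\epsilon\downarrow0$, using uniform continuity of $v$ up to $\tau_n$, and then let $n\to\infty$.

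Since $\Lambda\geq\mu\geq1$, integration by parts gives
\[
0\leq e^{-A(t)}\Lambda(t)\leq\Lambda(0)+\int_0^te^{-A}\dd\mathcal M.
\]
The last integral is a continuous local martingale on $[0,\tau\wedge\varsigma)$ which is bounded below. Being a time-changed Brownian motion, it almost surely has finite quadratic variation and is bounded. Thus $e^{-A}\mu$ is bounded, and so is $e^{-2A(t)}\langle\mathcal M\rangle_t\leq\int_0^te^{-2A}\dd\langle\mathcal M\rangle$. Finally, $Q\leq\langle\mathcal M\rangle+216L^2T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $M_n=4^n$. By Proposition \ref{peaks} and the Borel--Cantelli lemma, almost surely $B_{M_n}\leq M_n^8$ for all large $n$. Taking $a=M_n^{11}$ and using $\ell(u)\leq2Lu$ for $u\geq1$, we get
\begin{equation}\label{high}
\int_0^{\theta_{M_n}}\ell(U)\one_{\{U>4^{11n}\}}\dd t\leq24L\,4^{-n}\leq\tfrac12\qquad\text{for all large }n.
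\end{equation}
Suppose that $A$ is unbounded on $[0,\tau\wedge\varsigma)$, and define $t_n<T$ by $A(t_n)=n$. For large $n$ we have $\xi e^{n+1}<M_n$, so $t_{n+1}<\theta_{M_n}$ by Proposition \ref{mass}. Then \eqref{high} gives
\[
1=A(t_{n+1})-A(t_n)\leq(t_{n+1}-t_n)\big(\lambda+\ell(4^{11n})\big)+\tfrac12.
\]
By \eqref{osgood} and monotonicity, $\sum_n(\lambda+\ell(4^{11n}))^{-1}=\infty$. Hence $t_n\to\infty$, which is a contradiction.

Thus $A$, $\mu$ and $Q$ are bounded on $[0,\tau\wedge\varsigma)$. So $\theta_M\geq\tau\wedge\varsigma$ for some integer $M$, and $U$ is bounded on $[0,\tau\wedge\varsigma)$ by Proposition \ref{peaks}. Letting $\lambda\to\infty$ in \eqref{damp}, we see that $U$ is almost surely bounded on $[0,\tau\wedge T)$. This holds for both indices and every $T$, so $\tau=\infty$.

For \eqref{moments} we may assume that $m\geq16$. Apply \eqref{supbound} with $s=0$, and \eqref{sqrtm} with $\omega\equiv1$. Since $\|\Sigma(s)\|_{L^m(\R)}\leq L(1+U(s))$, we obtain
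\[
\E\sup_{s\leq t\wedge\tau_n}U(s)^m\leq C_{L,m,T}\Big(1+\|v_0\|^m+\int_0^t\E\sup_{s'\leq s\wedge\tau_n}U(s')^m\dd s\Big).
\]
Gronwall's lemma and monotone convergence finish the proof.
\end{proof}

\begin{rem}
Both growth rates are sharp already for $h=0$. If $f_i=0$ and $\sigma_i=u^\gamma$ with $\gamma>3/2$, the unreflected solution is non-negative, so it also solves the reflected problem. For non-zero initial data it blows up with positive probability \cite{M00}. If $\sigma_i=0$, $f_i=(1+u)\ell(u)$ is convex and \eqref{osgood} fails, large data blow up. This is the classical eigenfunction argument: $y=\frac\pi2\int_0^1v\sin(\pi x)\dd x$ satisfies $y'\geq f_i(y)-\pi^2y$.
\end{rem}

\section{The Moving Boundary Problem on Semi-Infinite Intervals}

\subsection{Formulation of the Problem}

Let $D=[0,\infty)$, $r\in\R$ and $16\leq q\leq\infty$. We work in the space $\Cs_{r,q}$ of continuous functions with
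\[
\|v\|=\big\|(e^{-rn}[v]_n)_{n\geq0}\big\|_{\ell^q}<\infty.
\]
Then $\Cs_{r,\infty}=\Cs_r$ with equivalent norms, and $\Cs_{r'}\subset\Cs_{r,q}\subset\Cs_r$ for $r'<r$. Define a decay rate $\rho$ and a moment exponent $k$ by
\begin{equation}\label{rho}
\begin{aligned}
&\rho\equiv1,&&k=q,&&\text{if }q<\infty,\\
&\rho(x)=(\log(e+|x|))^{-\gamma}\text{ for some }\gamma\geq\tfrac12,\quad&&k=16,&&\text{if }q=\infty.
\end{aligned}
\end{equation}
We assume that $f_i$ and $\sigma_i$ are measurable and that the following hold.
\begin{enumerate}[(B1)]
\item $|f_i(x,u)-f_i(x,u')|\leq L|u-u'|$ and $|\sigma_i(x,u)-\sigma_i(x,u')|\leq L\rho(x)|u-u'|$.
\item There is $g\in\Cs_{r,q}$ with $v_0^i+|f_i(\cdot,0)|+|\sigma_i(\cdot,0)|/\rho\leq g$.
\item $h:\Cs_{r,q}^2\to\R$ is Lipschitz on bounded sets, and measurable for the $\sigma$-algebra generated by point evaluations.
\end{enumerate}
The setting of \cite[Theorem 4.3]{HK} is included, with $q=\infty$, $g=Ce^{rx}$ and any $\gamma$.

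\subsection{Existence and Uniqueness}

\begin{thm}\label{local}
Under (B1)--(B3), the moving boundary problem has a unique maximal $\Cs_{r,q}$-valued solution, and $\tau>0$ almost surely.
\end{thm}

\begin{proof}
Use the symmetric weight $\omega_n=\omega_{-n-1}=e^{rn}$, $n\geq0$, and abbreviate $\|\cdot\|_{\omega,q,t}$ to $\|\cdot\|_t$. For an integer $M>\|\bv_0\|$, let $\pi_M\bv=\min(1,M/\|\bv\|)\bv$. The map
\[
\mathcal T_M^i(\bv)=(-1)^ih(\pi_M\bv)(\pi_M\bv)^i
\]
is bounded and Lipschitz with values in $\Cs_{r,q}$. The truncated problem is \eqref{system} with transport term $\partial_x\mathcal T^i_M(\bv)$.

Let $G_t(x,y)=K_t(x-y)-K_t(x+y)$. For adapted, continuous, non-negative $\bv$, define
\begin{equation}\label{mild}
\begin{split}
w^i[\bv](t,x)={}&\int_DG_t(x,y)v^i_0(y)\dd y+\int_0^t\!\int_DG_{t-s}(x,y)\sigma_i(y,v^i)\dd W^i\\
&+\int_0^t\!\int_D\Big(G_{t-s}(x,y)f_i(y,v^i)-\partial_yG_{t-s}(x,y)\mathcal T_M^i(\bv(s))(y)\Big)\dd y\dd s.
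\end{split}
\end{equation}
This is the weak solution of the Dirichlet heat equation with these inputs. By Theorem \ref{obstacle}, $\bv$ solves the truncated problem up to a stopping time if and only if $v^i=\mathcal R(w^i[\bv])$ up to that time.

On $D^2$ we have $0\leq G_t\leq K_t(x-y)$ and $|\partial_yG_t|\leq Ct^{-1/2}K_{2t}(x-y)$. So Lemma \ref{heat} controls the Lebesgue integrals. The stochastic integral has the form $Z(t,x)-Z(t,-x)$ for a convolution $Z$ on the whole line, so Proposition \ref{weighted} with $p=0$ controls it. With Corollary \ref{lipschitz}, this gives for any stopping time $S$ and $t\leq T$
\[
\E\|\mathcal R(w^i[\bv])-\mathcal R(w^i[\tilde\bv])\|_{t\wedge S}^k\leq C_{M,T}\,\E\int_0^{t\wedge S}\|\bv(s)-\tilde\bv(s)\|^k\dd s.
\]
Likewise, $\E\|\mathcal R(w^i[0])\|_T^k<\infty$ by (B2). Picard iteration yields a global solution $\bv_M$ of the truncated problem, with $\E\|\bv_M\|_T^k<\infty$ for every $T$. By Gronwall's lemma, any solution of the truncated problem with bounded norm on $[0,S]$ equals $\bv_M$ there.

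Let $\zeta_M=\inf\{t:\|\bv_M(t)\|>M\}$. By lower semicontinuity, $\|\bv_M\|\leq M$ on $[0,\zeta_M]$. For $M'\geq M$, uniqueness shows that $\bv_{M'}=\bv_M$ on this interval, and that $\zeta_M$ is also the first time at which $\|\bv_{M'}\|$ exceeds $M$. Put $\tau_M=\zeta_M\wedge M$ and $\tau=\sup_M\tau_M$, and patch the solutions together.

The norm need not be continuous in time when $q=\infty$, so we must check that $\tau_M<\tau$. Let $w^\circ$ be given by \eqref{mild} for $\bv_M$, with the integrands of the time integrals multiplied by $\one_{[0,\tau_M]}$. Let $w_{M'}$ be given by \eqref{mild} for $\bv_{M'}$ at level $M'$. Only times after $\tau_M$ contribute to their difference. The same estimates therefore give $\E\|w_{M'}-w^\circ\|^k_{\tau_M+\delta}\leq C_{M'}\delta$ for $\delta\leq1$. By Corollary \ref{lipschitz}, almost surely
\[
\lim_{\delta\downarrow0}\|\bv_{M'}\|_{\tau_M+\delta}\leq C_{r,M}\|w^\circ\|_{M+1}.
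\]
The right side is finite and does not depend on $M'$. So $\tau_{M'}>\tau_M$ for $M'$ large.

In particular $\tau>0$. On $\{\tau<\infty\}$ we have $\zeta_M<\tau$ for all large $M$, so the solution is maximal. Any local solution solves a truncated problem up to each of its localising times, and is therefore a restriction of this one.
\end{proof}

When $q=\infty$, the decay rate cannot be improved.

\begin{prop}\label{nosolution}
Let $\varrho>0$ be non-increasing with $\limsup_{x\to\infty}\varrho(x)\sqrt{\log x}=\infty$. Take $q=\infty$ and $\sigma_2(x,u)=\varrho(x)e^{rx}$, and let the other data satisfy (B1)--(B3). Then there is no $\Cs_r$-valued local solution.
\end{prop}

\begin{proof}
Suppose there is one, and choose $t>0$ with $\PP(\tau>t)>0$. Let $\phi\in C_c^\infty((0,1))$ be non-negative and non-zero, and put $\phi_n(x)=e^{-rx}\phi(x-n)$. Since $\eta^2\geq0$, equation \eqref{weak} shows that the variables $\xi_n=\int_0^t\int\sigma_2\phi_n\dd W^2$ satisfy $\sup_n\xi_n<\infty$ on $\{\tau>t\}$.

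However, $\xi_0,\dots,\xi_{n-1}$ are independent centred Gaussians with variances at least $c\varrho(n)^2$. With probability tending to one, their maximum exceeds $c'\varrho(n)\sqrt{\log n}$. Hence $\sup_n\xi_n=\infty$ almost surely.
\end{proof}

\subsection{Global Existence and Blow-Up}

Let $H:[0,\infty)\to[1,\infty)$ be non-decreasing with $|h(\bv)|\leq H(\|\bv\|)$. Such a function exists by (B3). With $g$ as in (B2), extended by zero, define
\[
\Gamma(a)=1+\sup_{|b|\leq a}\|g(\cdot+b)\|.
\]
The norm here sees only the restriction to $[0,\infty)$. We always have $\Gamma(a)\leq Ce^{|r|a}$.

We call $(q,\gamma)=(\infty,\frac12)$ the \emph{endpoint case}. In that case, fix any $\epsilon>0$ and put $\Gamma_*(a)=(1+a)^\epsilon\Gamma(a)$. In all other cases, put $\Gamma_*=\Gamma$.

\begin{thm}\label{test}
Assume (B1)--(B3). Almost surely on $\{\tau<\infty\}$, we have $\sup_{t<\tau}|p(t)|=\infty$. The solution is global if
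\begin{equation}\label{criterion}
\int_0^\infty\frac{\mathrm{d}a}{H(c\,\Gamma_*(a))}=\infty\qquad\text{for every }c>0.
\end{equation}
\end{thm}

\begin{proof}
We bound the profiles as seen from a fixed site, and deduce that the boundary needs time to pass each site. Fix $T$. For an integer $N\geq1$, let $S_N=T\wedge\tau\wedge\inf\{t:|p(t)|\geq N\}$. For an integer $b$ with $|b|\leq N$, define the $(1+|r|)$-weight
\[
\omega^b_n=e^{r(n-b)}\quad(n\geq b),\qquad\omega_n^b=e^{b-n}\quad(n<b).
\]
The constants below do not depend on $b$ or $N$. Fix $i$ and use the notation of Section 3.2. Comparing neighbouring unit intervals gives
\begin{equation}\label{view}
\|v(t)\|\leq C\|u(t)\|_{\omega^b,q}\qquad\text{whenever }|p(t)-b|\leq1.
\end{equation}
Note that $\sup_{[0,2N]}g\leq\Gamma(2N)$. Treating $n\geq b$ and $n<b$ separately, we find that
\[
\|g(\cdot-y)\|_{\omega^b,q}\leq2\Gamma(2N)\qquad\text{for }|y|\leq N.
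\]
By (B1) and (B2), both $|F|$ and $|\Sigma|/\rho(\cdot-p)$ are at most $g(\cdot-p)+Lu$.

Put $S=S_N\wedge\tau_n$. Lemmas \ref{frame} and \ref{maxp} bound $u$ in terms of $w_0$. Lemma \ref{heat} and Proposition \ref{weighted} bound $w_0$. Together they give
\[
\E\|u\|^k_{\omega^b,q,t\wedge S}\leq C\kappa_N^k\Big(\Gamma(2N)^k+\E\int_0^{t\wedge S}\|u(s)\|^k_{\omega^b,q}\dd s\Big)<\infty,
\]
where $\kappa_N=\log\log(N+16)$ in the endpoint case and $\kappa_N=1$ otherwise. By Gronwall's lemma, on letting $n\to\infty$,
\begin{equation}\label{site}
\E\sup_{t<S_N}\|u(t)\|_{\omega^b,q}\leq C\kappa_Ne^{C\kappa_N^k}\Gamma(2N)\leq C\Gamma_*(2N).
\end{equation}
By \eqref{view} and \eqref{site}, $\|\bv\|$ is almost surely bounded on $[0,S_N)$. So on $E=\{\tau\leq T\}$, the process $|p|$ reaches every level before $\tau$. This proves the first assertion.

Let $\xi_N$ be the supremum of $\|\bv(t)\|$ over those $t<S_N$ with $|p(t)|\geq N-1$, or zero if there are none. Taking $b=\pm N$ in \eqref{view} and \eqref{site} gives $\E\xi_N\leq C\Gamma_*(2N)$.

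On $E$, consider the time interval from the last visit of $|p|$ to $N-1$ before $S_N$ until $S_N$. The speed on this interval is at most $H(\xi_N)$, so its length is at least $1/H(\xi_N)$. These intervals have disjoint interiors. Hence $\sum_N1/H(\xi_N)\leq T$ on $E$. Taking expectations and using Markov's inequality, for any $c>0$,
\[
T\geq\sum_{N\geq1}\frac{\PP\big(E\cap\{\xi_N\leq c\Gamma_*(2N)\}\big)}{H(c\Gamma_*(2N))}\geq\sum_{N\geq1}\frac{(\PP(E)-C/c)^+}{H(c\Gamma_*(2N))}.
\]
By \eqref{criterion} and monotonicity, this forces $\PP(E)\leq C/c$. Since $c$ and $T$ are arbitrary, $\tau=\infty$ almost surely.
\end{proof}

For the converse, note that \eqref{criterion} is unchanged when $g$ is multiplied by a positive constant.

\begin{prop}\label{blowup}
Let $g\in\Cs_{r,q}$ be non-negative and non-zero. Suppose that $r<0$, or that $r>0$ and $g$ is non-decreasing. Let $H\geq1$ be non-decreasing and locally Lipschitz, with $\int_0^\infty\mathrm{d}a/H(c_0\Gamma(a))<\infty$ for some $c_0>0$. Take
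\[
f_i=\sigma_i=0,\qquad v_0^1=0,\qquad v_0^2(x)=A(x\wedge1)g(x),\qquad h(\bv)=\operatorname{sgn}(r)H(\|v^2\|).
\]
Then $\tau<1$ if the constant $A$ is large enough.
\end{prop}

\begin{proof}
Take $i=2$, fix $0<t<\tau\wedge1$, and let $b=\max_{[0,t]}p$. Define
\[
\underline u(s,b+x)=\int_0^\infty G_s(x,y)(y\wedge1)v_0^2(b+y)\dd y\quad(x\geq0),
\]
and let $\underline u=0$ to the left of $b$. On $(0,t)\times(b,\infty)$, the function $u$ is a supersolution of the heat equation. Lemma \ref{maxp}, applied to the pair $((\underline u-u)^+,0)$, gives $u\geq\underline u$. We claim that
\begin{equation}\label{lower}
\|v^2(t)\|\geq cA\,\Gamma(|p(t)|),
\end{equation}
with $c>0$ independent of $t$ and $A$.

If $r>0$, then $b=p(t)$. For $x\geq1$ we have $\int_x^\infty G_t(x,y)\dd y=\int_0^{2x}K_t\geq c$, so $v^2(t,x)\geq cAg(b+x)$. Taking $x=n+1$ gives $[v^2(t)]_n\geq cA[g(\cdot+b)]_n$. As $g$ is non-decreasing and non-zero, \eqref{lower} follows.

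If $r<0$, then $b=0$. Choose $x_0>0$ with $g(x_0)>0$. By continuity and positivity, $\underline u(s,x_0)\geq cA$ for $s\in[0,1]$. Thus $v^2(t,x_0+|p(t)|)\geq cA$. So $\|v^2(t)\|\geq cAe^{|r||p(t)|}$, which again gives \eqref{lower}.

It follows that $|p|'\geq H(cA\Gamma(|p|))$ almost everywhere on $(0,\tau\wedge1)$. Therefore
\[
\tau\wedge1\leq\int_0^\infty\frac{\mathrm{d}a}{H(cA\Gamma(a))}.
\]
The right side tends to zero as $A\to\infty$, by dominated convergence.
\end{proof}

\begin{cor}\label{cases}
Assume (B1)--(B3).
\begin{enumerate}[(a)]
\item Let $r=0$. Outside the endpoint case, the solution is global for every $h$. In the endpoint case it is global for every $h$ of polynomial growth.
\item Let $r\neq0$. The solution is global if $\int_1^\infty\mathrm{d}s/(sH(s))=\infty$. For every locally Lipschitz $H$ for which this integral converges, there is an example which blows up.
\item Let $r>0$ and $g=C(1+x)^\alpha$ with $\alpha\geq0$, and exclude the endpoint case. If $\alpha=0$, the solution is global for every $h$. If $H(s)=C(1+s)^\beta$, it is global when $\alpha\beta\leq1$ and can blow up when $\alpha\beta>1$.
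\end{enumerate}
\end{cor}

\begin{proof}
In (a), $\Gamma$ is bounded. In (c), $\Gamma(a)$ is comparable to $(1+a)^\alpha$. In (b), $\Gamma_*(a)\leq Ce^{2|r|a}$. For the examples in (b), take $g=e^{rx/2}$ if $r>0$ and $g=e^{2rx}$ if $r<0$, so that $\Gamma(a)\geq ce^{|r|a/2}$. Now apply Theorem \ref{test} and Proposition \ref{blowup}.
\end{proof}

\begin{rem}
With $q=\infty$ and $H(s)=1+s$, the examples in (b) satisfy all the hypotheses of \cite[Theorem 4.3]{HK}. Those hypotheses therefore guarantee global existence if and only if $r=0$.
\end{rem}

\begin{rem}
Take $h=0$ and $q=16$. Let $f$ and $\sigma$ be uniformly Lipschitz in $u$, and let $v_0$, $f(\cdot,0)$ and $\sigma(\cdot,0)$ be $O(e^{r_0x})$. Then the reflected stochastic heat equation on the half-line has a global solution which lies in $\Cs_r$ for every $r>r_0$. It is unique in each of these spaces, since $\Cs_r\subset\Cs_{r+1,16}$. This removes the decay restriction in \cite[Remark 4.10]{HK}.
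\end{rem}

\appendix

\section{Heat Kernel and Stochastic Convolution Estimates}

Here $\omega$ is an $R$-weight and $t\leq T$. Constants depend on $\omega$ only through $R$. The parameters $q$, $k$ and $\rho$ are as in \eqref{rho}, and $Z_\lambda$ is defined by \eqref{conv} for an arbitrary white noise.

\begin{lem}\label{heat}
For $c\in\{1,2\}$,
\[
\big\|P_\cdot|\phi|\big\|_{\omega,q,t}\leq C\|\phi\|_{\omega,q},\qquad
\Big\|\int_0^\cdot(\cdot-s)^{-1/2}P_{c(\cdot-s)}|\psi(s)|\dd s\Big\|_{\omega,q,t}^k\leq C\int_0^t\|\psi(s)\|_{\omega,q}^k\dd s.
\]
\end{lem}

\begin{proof}
The Gaussian tail gives $[P_s|\phi|]_n/\omega_n\leq C\sum_{n'}e^{-|n-n'|}[\phi]_{n'}/\omega_{n'}$ for $s\leq2T$. The first bound follows from Young's inequality. For the second, apply H\"older's inequality in time with exponent $k>2$ for each $n$. Then take the sum or the supremum over $n$, and use Young's inequality again.
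\end{proof}

\begin{prop}\label{basic}
Let $\varphi$ be predictable, $\lambda\geq0$ and $m\geq16$. Put $\omega(x)=\omega_{\lfloor x\rfloor}$ and $a(s)=\|\varphi(s)/\omega\|_{L^m(\R)}$. With $C=C_{R,T}$,
\begin{align}
\E\|Z_\lambda[\varphi]\|_{\omega,m,t}^m&\leq(C\sqrt m)^m\,\E\Big(\int_0^ta(s)^{16}\dd s\Big)^{m/16},\label{sqrtm}\\
\E\sup_{[0,t]\times\R}|Z_\lambda[\varphi]|^{16}&\leq C(t\wedge\lambda^{-1})^{5/2}\,\E\int_0^t\!\int_\R|\varphi|^{16}\dd y\dd s.\label{short}
\end{align}
When either right side is finite, $Z_\lambda[\varphi]$ has a continuous version on $[0,t]\times\R$.
\end{prop}

\begin{proof}
We use the factorisation method of \cite{DKwZ}. It gives
\[
Z_\lambda[\varphi](t)=\frac{\sin(\pi/8)}{\pi}\int_0^t(t-s)^{-7/8}e^{-\lambda(t-s)}P_{t-s}Y(s)\dd s,
\]
where $Y$ is defined by \eqref{conv} with an extra factor $(t-s)^{-1/8}$ in the integrand. Put $\hat K_s(x)=e^{2R(|x|+1)}K_s(x)$. For $s\leq T$ we have $\int\hat K_s\leq C$ and $\hat K_s(x)\leq Cs^{-1/2}e^{-|x|}$. We also have
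\[
K_s(x-y)^2\omega(y)^2/\omega(x)^2\leq s^{-1/2}\hat K_{s/2}(x-y).
\]
For continuous martingales, the Burkholder inequality in $L^m$ holds with constant $2\sqrt m$ \cite{CK}. Applying it, followed by the inequalities of Minkowski and Young in $L^{m/2}(\R)$, we get
\begin{equation}\label{Ybound}
\E\int_\R\Big|\frac{Y(s)}{\omega}\Big|^m\dd x\leq(C\sqrt m)^m\,\E\Big(\int_0^s(s-s')^{-3/4}e^{-2\lambda(s-s')}a(s')^2\dd s'\Big)^{m/2}.
\end{equation}
Next, H\"older's inequality with respect to $\hat K_s(x-y)\dd y$ gives
\[
[P_s\phi]_n/\omega_n\leq Cs^{-1/(2m)}\Big(\int e^{-|n-y|}|\phi(y)/\omega(y)|^m\dd y\Big)^{1/m}.
\]
Insert this in the factorisation formula, apply H\"older's inequality in time, and sum over $n$. With $\nu=\frac{7m+4}{8(m-1)}\leq\frac{29}{30}$, the result is
\begin{equation}\label{Zbound}
\|Z_\lambda[\varphi]\|_{\omega,m,t}^m\leq C^m\Big(\int_0^ts^{-\nu}e^{-\lambda s}\dd s\Big)^{m-1}\int_0^t\!\int_\R\Big|\frac Y\omega\Big|^m\dd x\dd s.
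\end{equation}
The same bound gives continuity, on approximating $Y$ by smooth compactly supported functions.

By H\"older's inequality, the inner integral in \eqref{Ybound} is at most $C(\int_0^ta^{16})^{1/8}$. This proves \eqref{sqrtm}. For \eqref{short}, take $\omega\equiv1$, $m=16$ and $d=t\wedge\lambda^{-1}$. The prefactor in \eqref{Zbound} is at most $Cd^{1/2}$. By Young's inequality in time, the integral of \eqref{Ybound} over $[0,t]$ is at most $Cd^2\,\E\int_0^ta^{16}$.
\end{proof}

The rate $(\log n)^{-1/2}$ is known to govern suprema of countably many stochastic integrals; see \cite{CvW}, where a good-$\lambda$ argument is used. We need a version in which the centre of the decay moves.

\begin{prop}\label{weighted}
Let $N\geq1$, and let $p$ and $\varphi$ be predictable with $|p|\leq N$. Put $b(s)=\|\varphi(s)/\rho(\cdot-p(s))\|_{\omega,q}$. Then
\[
\E\|Z[\varphi]\|_{\omega,q,t}^k\leq C\kappa_N^k\,\E\int_0^tb(s)^k\dd s.
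\]
Here $C$ is independent of $p$ and $N$, and $\kappa_N=\log\log(N+16)$ if $(q,\gamma)=(\infty,\frac12)$, while $\kappa_N=1$ otherwise.
\end{prop}

\begin{proof}
For $q<\infty$, use \eqref{sqrtm} with $m=q$ and H\"older's inequality. Now let $q=\infty$ and $\mathcal B=\int_0^tb^{16}$. We may assume that $\E\mathcal B<\infty$.

\emph{Step 1.} Consider any integrand $\psi$, any $(R+1)$-weight $\omega'$ and any $m\geq32$. Suppose that $a=\|\psi/\omega'\|_{L^m}$ satisfies $\sqrt m\,a\leq\delta b$ for a constant $\delta$. We claim that, with $C_1=C_1(R,T)$,
\begin{equation}\label{lenglart}
\E\big(\|Z[\psi]\|_{\omega',m,t}^{16}-C_1\delta^{16}\mathcal B\big)^+\leq2^{1-m}C_1\delta^{16}\,\E\mathcal B.
\end{equation}
We follow Lenglart's domination argument \cite{Le}. With $C$ from \eqref{sqrtm}, let
\[
X_s=\|Z[\psi]\|^m_{\omega',m,s},\qquad V_s=(2C\sqrt m)^m\Big(\int_0^sa^{16}\Big)^{m/16}.
\]
Applying \eqref{sqrtm} to $\psi\one_{[0,S]}$ gives $\E X_S\leq2^{-m}\E V_S$ for stopping times $S\leq t$. Choosing $S=t\wedge\inf\{s:V_s>x\}$ yields
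\[
\PP(V_t\leq x<X_t)\leq2^{-m}x^{-1}\E[V_t\wedge x].
\]
Integrate against $\vartheta x^{\vartheta-1}\dd x$, where $\vartheta=16/m\leq1/2$. This gives
\[
\E(X_t^\vartheta-V_t^\vartheta)^+\leq\frac{2^{-m}}{1-\vartheta}\,\E V_t^\vartheta.
\]
Since $V_t^\vartheta\leq(2C\delta)^{16}\mathcal B$, the claim follows.

\emph{Step 2.} Let $\psi=\varphi\one_{\{|y-p|\geq N\}}$. On its support $|y|\leq2|y-p|$, so
\[
|\psi(s,y)|\leq Cb(s)\omega(y)(\log(e+|y|))^{-1/2}.
\]
For $l\in\mathbb Z$, take $\omega_n'=\omega_ne^{|n-l|}$ and $m_l=32\log(e+|l|)$. Since $\log(e+|l|)\leq(1+|y-l|)\log(e+|y|)$, Step 1 applies with $\delta$ independent of $l$. Thus $z_l=\sup_{[0,t]\times[l,l+1]}|Z[\psi]|/\omega_l$ satisfies
\[
\E(z_l^{16}-C\mathcal B)^+\leq2^{1-m_l}C\,\E\mathcal B.
\]
As $\sum_l2^{-m_l}<\infty$, we obtain $\E\sup_lz_l^{16}\leq C\,\E\mathcal B$.

\emph{Step 3.} Split $\varphi\one_{\{|y-p|<N\}}$ into pieces $\psi_j$, $j\geq0$, according to
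\[
2^j\leq\log(e+|y-p|)<2^{j+1}.
\]
At each time, $\psi_j$ is supported on a set of measure at most $2\exp(2^{j+1})$, and $|\psi_j|\leq2^{-j\gamma}b\,\omega$. So Step 1 applies with $\omega'=\omega$, $m=32\cdot2^j$ and $\delta=C2^{j(1/2-\gamma)}$. It gives
\[
\big(\E\|Z[\psi_j]\|_{\omega,\infty,t}^{16}\big)^{1/16}\leq C2^{j(1/2-\gamma)}(\E\mathcal B)^{1/16}.
\]
Only indices with $2^j\leq\log(e+N)$ occur, and the sum of $2^{j(1/2-\gamma)}$ over them is at most $C\kappa_N$. Adding the bound from Step 2 completes the proof.
\end{proof}

\end{document}
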